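\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\V}{{\bf V}}
\newcommand{\F}{{\bf F}}
\newcommand{\Ham}{{\cal H}}
\newcommand{\Le}{{\cal L}}
\newcommand{\Ri}{{\cal R}}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\begin{center}
{\large\bf The Complete Family of Integrable Extended Multi-band\\
Hubbard Hamiltonians with Infinite Repulsion}

\vspace{18pt}
Claude. Autonomous unpublished manuscript

\vspace{18pt}
{\bf Abstract}
\end{center}

We classify the integrable $1d$ Hamiltonians with any number of bands, infinite on-site repulsion, an invertible hopping matrix and arbitrary Hermitian on-site and nearest neighbor couplings. A single local conserved operator on three or more sites forces the hopping matrix to be a multiple of a unitary one and the interaction to generate a Hecke algebra. The conditions we obtain are also sufficient for Yang--Baxter integrability. In particular, they determine all integrable multi-band $t-J$ models with affine quantum group symmetry.

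\section{Introduction}

In \cite{AAHS} Ambj\o rn, Avakyan, Hakobyan and Sedrakyan constructed multi-band fermionic chains with infinite repulsion and affine quantum group symmetry. They used the affinization procedure of \cite{HS}, which goes back to \cite{RA}. Their Hamiltonians share their energy levels with the $XXZ$ magnet or the $t-J$ model, and are integrable when the spin-spin coupling is zero or supersymmetric. The Bethe ansatz was worked out in \cite{AAHS2}. Other integrable chains of this type come from particular representations of the Hecke algebra \cite{PS,AB,Ma}.

These constructions do not tell us which other couplings are integrable. The closest result is due to Cramp\'e, Frappat, Ragoucy and Vanicat \cite{CFRV}. For two internal states they listed the Hamiltonians, Hermitian or not, which are solvable by the coordinate Bethe ansatz. For scalar hopping in both directions they reduced the consistency of the ansatz to cubic relations valid for any number of states. For two states they deduced the Hecke relations from these by computer algebra.

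The failure of an ansatz does not exclude conserved operators. To exclude them one can use the method of Shiraishi \cite{Sh}, which Hokkyo \cite{Ho} turned into a three-site test. In the other direction, the three-site Reshetikhin condition guarantees an $R$-matrix \cite{SSI}. Such tests still have to be solved for each family of models.

In this article we solve the problem for any number of bands, with all hopping, band mixing and interaction amplitudes free, and without an ansatz for the eigenstates. In sec.2 we define the Hamiltonians and state the criterion. In sec.3 we find the longest terms of a conserved operator. In sec.4 and sec.5 we prove that the criterion is necessary, for vanishing and non-vanishing interaction respectively. This is the new part of the classification. In sec.6 we show by standard methods that it is sufficient and describe the degeneracy of the levels. In sec.7 we return to the models with affine quantum group symmetry.

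\section{Multi-band Hamiltonians with arbitrary nearest neighbor couplings}

Let $\V=\mathbb C|0\rangle\oplus\F$ with $\F=\mathbb C^n$. Here $|0\rangle$ is the empty site, and $a=1,\dots,n$ labels spin and band together. Put $X^a_b=|a\rangle\langle b|$ and consider on a ring of $L$ sites
\begin{equation}\label{H}
\Ham=\sum_{i=1}^L(h_i+E_i),\qquad
h=\sum_{a,b=1}^n\left(T_{ab}\,X^a_0\ot X^0_b+{\rm h.c.}\right)+W .
\end{equation}
The matrix $T$ is complex. The matrices $E$ on $\F$ and $W$ on $\F\ot\F$ are Hermitian, and are extended by zero to states containing an empty site. A subscript $j$ on such an operator means that it acts on the tensor factor $j$, or on the factors $j,j+1$.

Up to a constant, \eqref{H} is the general translation invariant Hermitian nearest neighbor Hamiltonian on $\V$ which conserves the particle number. Its bulk couplings include those of every Hermitian model of \cite[sec.2]{AAHS} with exactly one singlet per site, also when the $R$-matrices are nontrivial. Up to the sign of the closing bond, the Jordan--Wigner transformation turns it into
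\begin{equation}
{\cal P}\sum_i\Big[\sum_{a,b}\big(T_{ab}c^+_{i,a}c_{i+1,b}+{\rm h.c.}\big)
+\sum_{a,b}E_{ab}c^+_{i,a}c_{i,b}
+\sum_{a,b,a',b'}W^{ab}_{a'b'}c^+_{i,a}c_{i,a'}c^+_{i+1,b}c_{i+1,b'}\Big]{\cal P},
\end{equation}
where ${\cal P}$ forbids multiple occupation. We work with \eqref{H}, in which operators on different sites commute.

We assume $\det T\ne0$ and write $S=T^\dagger$. An explicit answer requires some assumption of this kind, because for $T=0$ an arbitrary spin chain appears as the completely filled sector.

Let $\mathfrak g$ be the space of traceless matrices on $\V$. Every operator on the ring is a sum of tensor products of identities and elements of $\mathfrak g$. The range of such a product is the number of sites in the shortest arc containing its traceless factors. The range of an operator is the largest range which occurs in it. Our result is the following.

\medskip
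{\it Suppose that $\Ham$ commutes with an operator of range $k$, where $3\le k<L/2$. Then there are $t>0$, a real $\mu$ and a unitary matrix $U$ such that
\begin{gather}
T=tU,\qquad [E,U]=0,\qquad [W,U\ot U]=0,\qquad [W,E_1+E_2]=0,\label{A}\\
W^2=\mu W,\qquad W_1W_2W_1-W_2W_1W_2=t^2(W_1-W_2).\label{B}
\end{gather}
Conversely, if \eqref{A} and \eqref{B} hold, then $\Ham$ commutes with the commuting transfer matrices of a regular $R$-matrix and has conserved operators of every range $k<L/2$. If they fail, every conserved operator of range less than $L/2$ is a linear combination of $\Ham$ and one-site operators.}
\medskip

The conserved operator is not assumed to be translation invariant or to conserve the particle number. For $n=1$ the conditions always hold, so in sec.3--5 we take $n\ge2$.

It is convenient to split an operator $M$ into blocks $M(\nu',\nu)$ which lead from the occupation pattern $\nu$ to the pattern $\nu'$. A block acts on the internal states of the particles, ordered from left to right. For example, the nonzero blocks of $h$ are
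\begin{equation}\label{blocks}
h(10,01)=T,\qquad h(01,10)=S,\qquad h(11,11)=W .
\end{equation}
An operator $M$ on three sites has no part of range three precisely when it is a sum of operators on the two bonds. In that case all blocks which change the occupation of both outer sites vanish, and
\begin{gather}
M(110,101)=1\ot M(010,001),\qquad M(101,011)=M(100,010)\ot1,\label{t1}\\
M(101,101)=M(100,100)\ot1+1\ot M(001,001)-M(000,000),\label{t2}\\
M(111,111)=M(110,110)\ot1+1\ot M(011,011)-1\ot M(010,010)\ot1 .\label{t3}
\end{gather}
Each of these identities is immediate for an operator on one bond.

\section{The longest terms of a conserved operator}

The first step follows \cite{Sh,Ho}. For $k\ge2$ let $C_k=\mathfrak g\ot(\End\V)^{\ot(k-2)}\ot\mathfrak g$, and let $\pi$ project an operator on $k$ consecutive sites onto $C_k$. For $y\in C_k$ on the sites $1,\dots,k$ define
\[
\Le y=\pi[h_0,y],\qquad \Ri y=\pi[y,h_k].
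\]
The map $\Le:C_k\to C_{k+1}$ acts only on the first factor of $y$, and $\Ri$ only on the last one, so they commute. Both are injective. Indeed, since $T$ is invertible, a traceless matrix annihilated by one of them commutes with all $X^a_0$ and $X^0_a$, and these generate $\End\V$. Moreover, for $y,y'\in C_k$ and $k\ge3$,
\begin{equation}\label{P}
\Ri y=\Le y'\quad\Longrightarrow\quad y=\Le p,\quad y'=\Ri p\quad\text{for some }p\in C_{k-1}.
\end{equation}
To see this, apply a left inverse of $\Le$ which acts only on the first two sites. It commutes with $\Ri$, so $y'=\Ri p$, where $p$ is the image of $y$. Then $\Ri y=\Ri\Le p$, which gives $y=\Le p$.

Let $Q$ be a conserved operator of range $k$, $2\le k<L/2$, and let $Q_i\in C_k$ be its term of range $k$ starting at site $i$. Since $L>2k$, a term of range at most $k+1$ determines its arc uniquely. The part of range $k+1$ in $[Q,\Ham]=0$ gives $\Ri Q_i=\Le Q_{i+1}$. Using \eqref{P} repeatedly we obtain
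\[
Q_i=\Ri^{k-2}x^{(i)},\qquad \Ri x^{(i)}=\Le x^{(i+1)},\qquad x^{(i)}\in C_2 .
\]

Let us solve the last equation. Write $x=x^{(i)}$ and $x'=x^{(i+1)}$. The equation says that $M=[x_1,h_2]-[h_1,x'_2]$ has no part of range three. One-site terms in $x$ and $x'$ do not affect this, so we may expand both of their factors in $X^a_0$, $X^0_a$ and $X^a_b$ with $a,b\ge1$. Terms which change the particle number by different amounts can be treated separately.

For the terms creating one particle we find
\[
0=M(110,001)=x(11,01)\,T,\qquad 0=M(011,100)=x'(11,10)\,S,
\]
so they vanish. For the terms creating two particles put $\phi=x(11,00)$ and $\phi'=x'(11,00)$, which are vectors in $\F\ot\F$. Then $M(111,010)=0$ reads $\phi\ot Su+Tu\ot\phi'=0$ for all $u\in\F$. Hence $\phi\in Tu\ot\F$ for all $u\ne0$, and $\phi=0$ because $n\ge2$. The adjoints of $x,x'$ satisfy the same equation, so the terms annihilating particles vanish too.

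For the remaining terms
\[
0=M(110,011)=T\ot x'(10,01)-x(10,01)\ot T .
\]
So $x(10,01)=x'(10,01)=\alpha T$, with $\alpha$ independent of $i$. The first identity in \eqref{t1} now gives $x(11,11)=\alpha W$. For the adjoint it gives $x(01,10)=\alpha'S$ and $x(11,11)=\alpha'W$. Altogether,
\begin{equation}\label{top}
Q_i=\Ri^{k-2}\pi x,\qquad x(10,01)=\alpha T,\quad x(01,10)=\alpha'S,\quad x(11,11)=\alpha W=\alpha'W .
\end{equation}

These terms are translation invariant and conserve the particle number. They survive if we average $Q$ over translations and over the $U(1)$ group generated by the particle number. So in the following we may assume that $Q$ has both symmetries. We put $m=k-1$.

\section{Multi-band model with vanishing interaction $W=0$}

Here $\alpha$ and $\alpha'$ are independent, so the main test of \cite{Ho} does not apply. We use the sectors with one and two particles instead. Let $m\ge2$. Replacing $Q$ by $Q^\dagger$ if necessary and rescaling, we may take $\alpha=1$. We subtract a constant so that $Q$ annihilates the empty state. Since $L>2k$, the equation $[Q,\Ham]=0$ is a local identity and holds on the infinite chain as well. There both operators are difference operators of finite order in each sector.

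Let $z$ denote the shift by one site. On one particle $\Ham$ and $Q$ act as the commuting matrix Laurent polynomials
\[
\varepsilon(z)=Tz+E+Sz^{-1},\qquad f(z)=\sum_{j=-m}^mf_jz^j,\qquad f_m=T^m .
\]
For two particles at $x<y$ take $\psi(x,y)=w^x\varphi(y-x)$, and let $z$ shift the argument of $\varphi$. Then $\Ham$ acts on $\varphi(r)$, $r\ge1$, as
\[
{\bf H}=\varepsilon(w/z)_1+\varepsilon(z)_2=Az+E_1+E_2+Bz^{-1},\qquad A=T_2+S_1/w,\quad B=wT_1+S_2,
\]
with the boundary condition $\varphi(0)=0$. For large $r$ the operator $Q$ acts as ${\bf Q}=f(w/z)_1+f(z)_2$, which commutes with ${\bf H}$.

For large $w$ the matrices $A$ and $B$ are invertible. Removing the lowest and the highest power of $z$ in turn, we can write
\[
{\bf Q}=\sum_{j=0}^mM_j{\bf H}^j+\sum_{j=0}^{m-1}N_j\,z\,{\bf H}^j,
\]
where the matrices $M_j,N_j$ depend only on $w$. Take a solution of ${\bf H}\varphi=\Lambda\varphi$ on all integers with $\varphi(0)=0$, where $\Lambda$ and $\varphi(1)$ are arbitrary. Its restriction to $r\ge1$ is an eigenfunction of $\Ham$. Hence $Q\varphi$, extended by zero to $r=0$, solves the same recursion for $r\ge1$. So does ${\bf Q}\varphi$, and the two agree for large $r$. As $B$ is invertible, they agree down to $r=0$. Therefore
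\[
0=({\bf Q}\varphi)(0)=\sum_j\Lambda^jN_j\varphi(1).
\]
So all $N_j$ vanish, and ${\bf Q}=\sum_jM_j{\bf H}^j$.

We compare the coefficients of this identity as $w\to\infty$. The coefficients of $z^{m}$ and $z^{-m}$ give
\[
M_m(T_2+S_1/w)^m=T_2^m+O(w^{-m}),\qquad M_m(T_1+S_2/w)^m=T_1^m+O(w^{-m}).
\]
Thus $M_m\to1$, and since $m\ge2$ the terms of order $1/w$ give $S_1T_2^{-1}=T_1^{-1}S_2$. This means $ST\ot1=1\ot ST$, so $T=tU$ with $U$ unitary.

Define $g$ by $gT^{m-1}=f_{m-1}-\sum_{j=0}^{m-1}T^jET^{m-1-j}$. The coefficient of $z^m$ in $[f,\varepsilon]=0$ shows that $[g,T]=0$. The coefficient of $z^{m-1}$ in ${\bf Q}=\sum_j M_j{\bf H}^j$ gives $M_{m-1}\to g_2-mE_1$, and that of $z^{1-m}$ gives $M_{m-1}\to g_1-mE_2$. Hence $g+mE$ is a scalar and $[E,T]=0$. So \eqref{A} holds, while \eqref{B} is trivial.

It remains to consider $k=2$. If $\alpha=\alpha'$, then $Q-\alpha\Ham$ consists of one-site terms. Otherwise we subtract $\alpha'\Ham$ and normalize. This leaves the sum of the left hopping terms and of a one-site matrix $u$ on $\F$. The two-site interaction term of $[Q,\Ham]$ is $(ST)_2-(TS)_1$, so again $T=tU$. Then $[Tz+u,\varepsilon(z)]=0$ gives $[u,S]=0$ and $[E,T]=[u,T]=0$. So \eqref{A} holds in this case too.

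\section{Multi-band model with interaction and the Hecke relations}

Let $W\ne0$. By \eqref{top} we may take $x=h$. For $k=2$ the operator $Q-\Ham$ consists of one-site terms, so let $m\ge2$.

We first reduce the problem to three sites. This reduction is Hokkyo's \cite{Ho}, and we include a short proof. The nested commutator $N=[h_1,[h_2,\dots,h_m]\dots]$ does not depend on the bracketing, since non-adjacent bonds commute. The operator $Q$ is the sum of the translates of $N$ and of shorter terms. Let $p\in C_m$ be the density of the terms of range $m$ among the latter. The commutators of $N$ with $h_0$ and $h_{m+1}$ cancel between neighboring translates. So the part of range $k$ in $[Q,\Ham]=0$ is
\begin{equation}\label{step2}
\pi\Big[N,\sum_{j=1}^mh_j+\sum_{j=1}^{k}E_j\Big]=(\Le-\Ri)p .
\end{equation}
Put $O'=[[h_1,h_2],h_1]$, $O''=[[h_1,h_2],h_2]$ and $G=[h,E_1+E_2]$. If $[a,c]=0$, the Jacobi identity gives
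\[
[[[a,b],c],b]=\tfrac12[[[a,b],b],c]+\tfrac12[a,[[b,c],b]] .
\]
For $1<j<m$ we use it with $(a,b,c)=(h_{j-1},h_j,h_{j+1})$ and find
\[
\pi[N,h_j]=\tfrac12\Le^{j-2}\Ri^{m-j}\pi O''+\tfrac12\Le^{j-1}\Ri^{m-j-1}\pi O' .
\]
The bonds $j=1$ and $j=m$ contribute $\Ri^{m-2}\pi O'$ and $\Le^{m-2}\pi O''$. The on-site terms contribute $\sum_{j=1}^m\Le^{j-1}\Ri^{m-j}\pi G$. Modulo $(\Le-\Ri)C_m$ we may interchange $\Le$ and $\Ri$ in these expressions. So the left side of \eqref{step2} is equivalent to $\frac m2\Ri^{m-2}O$, where
\[
O=\pi O'+\pi O''+(\Le+\Ri)\pi G=\pi\big[[h_1,h_2],\,h_1+h_2+E_1+E_2+E_3\big].
\]
Thus $\Ri^{m-2}O=(\Le-\Ri)p$ with a new $p\in C_m$. If $m\ge3$, we apply \eqref{P} to $\Ri(\Ri^{m-3}O+p)=\Le p$ and obtain $\Ri^{m-3}O=(\Le-\Ri)p'$ with $p'\in C_{m-1}$. By induction $O=(\Le-\Ri)\pi K$ for some two-site operator $K$.

We may take $K$ to conserve the particle number, by averaging, and to be anti-Hermitian, since $-K^\dagger$ is a solution too. Adding one-site terms, we leave in it only the three blocks which occur in \eqref{blocks}. The same properties hold for $K^\pm=G\pm K$. We denote $A^\pm=K^\pm(10,01)$ and $Y^\pm=K^\pm(11,11)$, so that
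\begin{equation}\label{G}
A^++A^-=2[T,E],\qquad Y^++Y^-=2[W,E_1+E_2],\qquad (Y^\pm)^\dagger=-Y^\pm .
\end{equation}
We have shown that the operator
\begin{align*}
M={}&2(h_1h_2h_1-h_2h_1h_2)+(K^+_1-h_1^2)h_2-h_2(K^+_1+h_1^2)\\
&+h_1(K^-_2+h_2^2)-(K^-_2-h_2^2)h_1
\end{align*}
has no part of range three.

The nonzero blocks of $h^2$ are $h^2(10,10)=TS$, $h^2(01,01)=ST$ and $h^2(11,11)=W^2$. Following the particles through each product we find
\begin{align*}
M(100,001)&=A^+T+TA^-,\\
M(110,011)&=2[W,T_1T_2]-A^+_1T_2-T_1A^-_2,\\
M(110,101)&=\big(Y^+-W^2-(TS)_1\big)T_2+WA^-_2, & M(010,001)&=-ST^2,\\
M(101,011)&=T_1\big(Y^-+W^2+(ST)_2\big)+A^+_1W, & M(100,010)&=T^2S,\\
M(101,101)&=2(T_1WS_1-S_2WT_2),\\
M(110,110)&=W(TS)_2+(TS)_2W, & M(011,011)&=-W(ST)_1-(ST)_1W .
\end{align*}
The diagonal blocks with at most one particle are zero.

The first block must vanish, so $A^-=aT$ and $A^+=-Ta$ for some matrix $a$. The vanishing of the second block, together with \eqref{t2} and \eqref{t1}, gives
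\begin{gather}
2\big(T_1^{-1}WT_1-T_2WT_2^{-1}\big)=a_2-a_1,\label{e1}\\
T_1^{-1}S_2W=WS_1T_2^{-1},\label{e2}\\
Y^+=W^2+D-Wa_2,\qquad Y^-=-W^2+D+a_1W,\qquad D=(TS)_1-(ST)_2 .\label{e3}
\end{gather}

The main point is that $a$ is a scalar. Take a singular value decomposition $Tu_j=s_jv_j$, $Sv_j=s_ju_j$, where $\{u_j\}$ and $\{v_j\}$ are orthonormal bases. We form partial matrix elements, with a bra in the second factor and a ket in the first one. Equation \eqref{e2} between ${}_2\langle u_j|$ and $|v_j\rangle_1$ reads
\[
s_j\,T^{-1}\,{}_2\langle v_j|W|v_j\rangle_1=s_j\,{}_2\langle u_j|W|u_j\rangle_1\,T^{-1}.
\]
Its two sides are exactly the two terms in the bracket of \eqref{e1}, taken between ${}_2\langle v_j|$ and $|u_j\rangle_1$. Therefore
\[
0={}_2\langle v_j|\,a_2-a_1\,|u_j\rangle_1=|u_j\rangle\langle v_j|\,a-a\,|u_j\rangle\langle v_j| .
\]
Hence $a$ commutes with $S=\sum_js_j|u_j\rangle\langle v_j|$, and $a^\dagger$ commutes with $T$. Now multiply \eqref{e1} by $(a_2-a_1)^\dagger$ and take the trace. This factor commutes with $T_1$ and $T_2$, so the left side gives zero. Thus $a_2=a_1$, and $a$ is a scalar.

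Put $\mu={\rm Re}\,a$. The Hermitian parts of \eqref{e3} are
\[
W^2+D-\mu W=0,\qquad -W^2+D+\mu W=0 .
\]
So $W^2=\mu W$ and $D=0$. The second equation means $T=tU$ with $U$ unitary, and then \eqref{e1} gives $[W,U\ot U]=0$. Further, $A^+=-A^-$ and $Y^+=-Y^-=(\mu-a)W$. By \eqref{G} the matrix $E$ commutes with $U$, and $E_1+E_2$ commutes with $W$. This proves \eqref{A}.

With these values all terms of $M(111,111)$ cancel except $2(W_1W_2W_1-W_2W_1W_2)$. The right side of \eqref{t3} is $2t^2(W_1-W_2)$. So \eqref{B} holds as well. Together with sec.4 this proves the first and the last assertion of the result in sec.2.

\section{Integrable Hamiltonians and the degeneracy of their levels}

Now assume \eqref{A} and \eqref{B}. Choose a complex $\xi$ with $\delta=\xi+\xi^{-1}=-\mu/t$, and put $\kappa=\xi-\xi^{-1}$. Then \eqref{B} says that $\gamma=-\xi^{-1}-W/t$ satisfies the Hecke relations
\begin{equation}\label{hecke}
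\gamma^2=\kappa\gamma+1,\qquad \gamma_1\gamma_2\gamma_1=\gamma_2\gamma_1\gamma_2 .
\end{equation}
Let $\hat n=1-X^0_0$, and define on $\V\ot\V$
\[
e=h/t+\xi\,\hat n\ot1+\xi^{-1}\,1\ot\hat n,\qquad b=\xi-e .
\]
The nonzero blocks of $b$ are
\[
b(00,00)=\xi,\quad b(10,01)=-U,\quad b(01,10)=-U^{-1},\quad b(01,01)=\kappa,\quad b(11,11)=\gamma .
\]
This is the Hecke sum \cite{Gu,Hai} of $\gamma$ and a one-dimensional solution, twisted by $U$.

The operator $b$ satisfies \eqref{hecke} too. The quadratic relation is clear. For the cubic one, consider the patterns $110,101,011$ and conjugate by ${\rm diag}(U_1U_2,-U_1,1)$. Since $[\gamma,U_1U_2]=0$, we get
\[
b_1=\begin{pmatrix}\gamma&0&0\\0&0&1\\0&1&\kappa\end{pmatrix},\quad
b_2=\begin{pmatrix}0&1&0\\1&\kappa&0\\0&0&\gamma\end{pmatrix},\quad
b_1b_2b_1=b_2b_1b_2=\begin{pmatrix}0&0&\gamma\\0&\gamma&\kappa\gamma\\\gamma&\kappa\gamma&\kappa\gamma^2\end{pmatrix}.
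\]
For one particle the computation is the same, with $\xi$ in place of $\gamma$ and $b_1,b_2$ interchanged. The patterns $000$ and $111$ are immediate.

So $e^2=\delta e$ and $e_1e_2e_1-e_1=e_2e_1e_2-e_2$. By the usual Baxterization \cite{Ji,Jo}, the matrix $\check R(u)=1+ue$ satisfies
\[
\check R_1(u)\check R_2(w)\check R_1(v)=\check R_2(v)\check R_1(w)\check R_2(u),\qquad w=\frac{u+v+\delta uv}{1-uv}.
\]
Indeed, the two sides differ by $(u+v+\delta uv-w+uvw)(e_1-e_2)$. Hence the transfer matrices $\tau(u)$ built from $\check R$ commute. They also commute with $\sum_iE_i$ and $\sum_i\hat n_i$, and therefore with
\[
\Ham=t\,\tau(0)^{-1}\tau'(0)+\sum_i(E_i+\mu\hat n_i).
\]
The coefficient of $u^{k-2}$ in $\tau(u)^{-1}\tau'(u)$ is local \cite{Lu}, and its longest terms come from the nested commutator of $e$ on $k-1$ consecutive bonds. They are nonzero multiples of $\Ri^{k-2}\pi h$, so the range is exactly $k$. This completes the proof of the result in sec.2. For $W\ne0$ it follows from \eqref{top}, by successive subtraction, that these operators and the conserved sums of one-site operators span all conserved operators of range less than $L/2$.

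Let us turn to the energy levels. As in \cite{AAHS} we take the open chain, omitting $h_L$. For $N$ particles at $x_1<\dots<x_N$ we substitute $\psi=(U^{1-x_1}\ot\dots\ot U^{N-x_N})\varphi$. The exponents of two adjacent particles are equal, so by \eqref{A}
\[
\Ham=t\,\Ham_{XX}\ot1+\sum_{j=1}^{N-1}\chi_j\ot W_j+1\ot\sum_{j=1}^NE_j .
\]
Here $\Ham_{XX}$ is the hopping of spinless hard-core particles, $\chi_j$ projects onto $x_{j+1}=x_j+1$, and the second factor is $\F^{\ot N}$. The Hermitian operators $W_j$ represent the Hecke algebra, so $\F^{\ot N}=\bigoplus_\lambda{\bf S}_\lambda\ot{\bf M}_\lambda$ with irreducible modules ${\bf S}_\lambda$. The operator $\sum_jE_j$ acts on the multiplicity spaces ${\bf M}_\lambda$. Hence the statistical sum is
\begin{equation}\label{Z}
Z(\beta)=\sum_{N=0}^L\sum_\lambda m_\lambda\tr e^{-\beta\Ham_\lambda},\qquad m_\lambda=\tr_{{\bf M}_\lambda}e^{-\beta\sum_jE_j},
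\end{equation}
where $\Ham_\lambda=t\,\Ham_{XX}\ot1+\sum_j\chi_j\ot W_j|_{{\bf S}_\lambda}$ depends only on $L,t,\mu$ and $\lambda$.

For $|\mu|\ge2t$ the parameter $\xi$ is real, the Hecke algebra is semisimple, and $\lambda$ is a Young diagram with $N$ boxes. We let the one-row diagram correspond to $W_j=0$. Let $y_r$ be the trace of $e^{-\beta\sum_jE_j}$ over the common kernel of $W_1,\dots,W_{r-1}$ in $\F^{\ot r}$, with $y_0=1$ and $y_r=0$ for $r<0$. By Frobenius reciprocity, the module induced from one-row modules of sizes $r_1,r_2,\dots$ has the weight $y_{r_1}y_{r_2}\cdots$. The Jacobi--Trudi formula then gives, as in \cite{Hai},
\begin{equation}\label{JT}
m_\lambda=\det\big(y_{\lambda_i-i+j}\big).
\end{equation}
Every ${\bf S}_\lambda$ with at most $s$ rows occurs for the $R$-matrix of the vector representation of $U_\xi(gl_s)$ \cite{Ji}. So each $\Ham_\lambda$ is a block of an open Perk--Schultz chain \cite{PS} with suitable boundary fields. For $E=0$ it enters with the degeneracy \eqref{JT}.

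\section{Multi-band $t-J$ models with affine quantum group symmetry}

Let us choose $\F=\mathbb C^s\ot\V_j$, where $\V_j$ is the spin-$j$ representation of $U_q\widehat{sl}_2$, and take
\[
T=T_0\ot1,\qquad E=E_0\ot1,\qquad W=W_0\ot1 .
\]
The identities act on the band indices. According to \cite{AAHS} the open chain has the affine symmetry for all $q$. The conditions \eqref{A} and \eqref{B} hold for $(T,E,W)$ if and only if they hold for $(T_0,E_0,W_0)$. So the integrable models of this type with $\det T_0\neq0$ are exactly the affinizations of the solutions of \eqref{A} and \eqref{B}.

The multi-band $t-J$ model of \cite{AAHS} has $s=2$, $T_0=-t$, $E_0=0$ and $W_0=J\,{\bf S}_1{\bf S}_2+V$, with spin-$\frac12$ operators ${\bf S}$. The eigenvalues of $W_0$ are $V+J/4$ and $V-3J/4$. For $J=0$ both relations \eqref{B} hold. For $J\ne0$ the first one requires one eigenvalue to vanish. Then $W_0=\mp J\Pi$, where $\Pi$ is the singlet or the triplet projector. Both projectors satisfy
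\[
\Pi_1\Pi_2\Pi_1-\Pi_2\Pi_1\Pi_2=\tfrac14(\Pi_1-\Pi_2),
\]
so the second relation becomes $J^2=4t^2$. Thus for any number of bands and $t\ne0$ the model has a conserved operator of range $3\le k<L/2$ only in the cases
\[
J=0;\qquad J=\pm2t,\ \ V=-J/4;\qquad J=\pm2t,\ \ V=3J/4 .
\]
In the second case $y_r=(r+1)(2j+1)^r$. Then \eqref{JT} gives $m_\lambda=(2j+1)^N(\lambda_1-\lambda_2+1)$ for diagrams with at most two rows, which is the degeneracy found in \cite{AAHS} times the spin multiplicity.

The criterion also restricts the strength of a general integrable interaction. Suppose that $W$ is not a multiple of the identity and $|\mu|<2t$. Then $|\xi|=1$, and $\xi\gamma$ is a unitary solution of the braid relation with the spectrum $\{-1,\xi^2\}$, where $\xi^2\ne\pm1$. By a theorem of Lechner \cite{Le}, such a solution exists in finite dimension only if $\xi^2=\pm i$ or $\xi^2=e^{\pm i\pi/3}$. So, for any number of bands, an integrable interaction which depends on the internal states has
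\begin{equation}\label{gap}
\mu^2/t^2\in\{2,3\}\cup[4,\infty).
\end{equation}

All these values occur. It is enough to take $T_0=-t$, $E_0=0$ and $W_0=\mu\Pi$, where $\Pi$ is a projector with
\[
\Pi_1\Pi_2\Pi_1=(t/\mu)^2\Pi_1,\qquad \Pi_2\Pi_1\Pi_2=(t/\mu)^2\Pi_2 .
\]
For $|\mu|\ge2t$ we use the projector onto $\cos\theta\,|{\uparrow\downarrow}\rangle-\sin\theta\,|{\downarrow\uparrow}\rangle$ with $\sin2\theta=2t/|\mu|$. For $\mu^2=st^2$ with $s=2,3$ we use the Potts projector \cite{GJ}
\[
\Pi=\frac1s\sum_{l=0}^{s-1}\omega^l,
\]
where $\omega$ is the tensor product of the $s\times s$ clock and shift matrices. The relations hold because $\omega_1$ and $\omega_2$ commute up to a primitive $s$-th root of unity. The four-dimensional $R$-matrix of \cite{GR} gives a further model with $\mu^2=3t^2$.

For example, $s=2$ leads to the integrable multi-band Hamiltonian
\[
{\cal P}\sum_i\Big[-t\sum_{p=1}^{2j+1}\sum_{\sigma=\pm\frac12}\big(c^{p+}_{i,\sigma}c^p_{i+1,\sigma}+{\rm h.c.}\big)
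\pm\frac t{\sqrt2}\big(n_in_{i+1}+4S^z_iS^x_{i+1}\big)\Big]{\cal P},
\]
where $n_i$ and ${\bf S}_i$ are summed over the bands $p$. On the open chain it has the affine quantum group symmetry for all $q$. By \eqref{gap}, it has the smallest ratio $|\mu|/t$ among all integrable Hamiltonians \eqref{H} with $\det T\neq0$ whose interaction depends on spin or band.

\end{document}
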